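\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[mathscr]{eucal}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newtheorem{ThmAlpha}{Theorem}
\renewcommand{\theThmAlpha}{\Alph{ThmAlpha}}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\hC}{\widehat{\cat C}_Y}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\SET}[2]{\{\,#1\mid #2\,\}}
\newcommand{\separ}{\begin{center}--- $*\,*\,*$ ---\end{center}}
\DeclareMathOperator{\Spc}{Spc}
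\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Der}{D}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Spfi}{\Spf^{\mathrm{ind}}}

\title[The completion theorem for formal spectra]{A short proof of the completion theorem for formal spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heard and Nielsen state that the formal spectrum $\Spf(\cat K,Y)$ of a tensor-triangulated category is unchanged by completion along the Thomason subset $Y$. We give a short, direct proof that covers exactly the cases in which this is true, including every closed $Y$. We show that the unrestricted statement fails for the integers, and prove a modified statement for all Thomason subsets.
\end{abstract}
\maketitle
\tableofcontents

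\section{Introduction}

A noetherian ring and its $I$-adic completion can have very different Zariski spectra, but they have the same formal spectrum along $I$. Heard and Nielsen \cite{HN} bring this principle to tensor-triangular geometry. Given a $2$-ring $\cat K$ and a Thomason subset $Y$ of its Balmer spectrum, they equip the subspace $Y$ with a completed structure sheaf of Dirac (that is, graded-commutative) rings, and call the result $\Spf(\cat K,Y)$.

Let $\hC$ be the category of $Y$-complete objects in $\cat C=\Ind(\cat K)$, and let $\cat L$ be its subcategory of dualizable objects. Completion induces a map $\varphi\colon\Spc(\cat L)\to\Spc(\cat K)$ and a morphism of Dirac ringed spaces
\[
\varphi_Y\colon\Spf(\cat L,\varphi^{-1}(Y))\longrightarrow\Spf(\cat K,Y).
\]
The completion theorem \cite[Theorem~A]{HN} asserts that $\varphi_Y$ is always an isomorphism. Our aim is to give an elementary proof. The assertion turns out to be false in this generality, so we prove it under a hypothesis that is both necessary and sufficient.

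Write $\cat K_Y$ for the ideal of objects supported in $Y$. The starting point is that, for $k\in\cat K_Y$ and $d\in\cat L$, the uncompleted tensor product $k\otimes d$ lies in $\cat K$.

\begin{ThmAlpha}[Theorem~\ref{thm:completion}]\label{thm:A}
For every $2$-ring $\cat K$ and Thomason subset $Y$, the morphism $\varphi_Y$ is bijective on points, and is an isomorphism on the defining presheaves over each basic open of $Y$. It is an isomorphism of Dirac ringed spaces if and only if
\[
\bigcup_{k\in\cat K_Y}\supp(k\otimes d)\quad\text{is closed in $Y$ for every }d\in\cat L.
\]
This condition holds whenever $Y$ is closed.
\end{ThmAlpha}

There is no noetherian hypothesis. Every application of the completion theorem in \cite{HN} is to a closed Thomason subset, so Theorem~\ref{thm:A} covers all of them.

The proof has two short steps. On points, the unique prime above $\cat P\in Y$ is
\[
\SET{d\in\cat L}{k\otimes d\in\cat P},\qquad\text{for any }k\in\cat K_Y\smallsetminus\cat P.
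\]
On sections, completion does not change the maps out of an object of $\cat K_Y$, and this property passes to Ind-objects.

\separ

The formula for primes also shows what can go wrong when $Y$ is not closed.

\begin{ThmAlpha}[Theorem~\ref{thm:counterexample}]\label{thm:B}
Let $\cat K=\Der(\bbZ)^c$, and let $Y$ be the set of all closed points of $\Spec(\bbZ)$. Then $\varphi^{-1}(Y)$ is discrete, whereas $Y$ is an infinite set with the cofinite topology. In particular, the source and target of $\varphi_Y$ are not isomorphic.
\end{ThmAlpha}

The defect disappears if $Y$ is assembled from its closed pieces. Let $\Spfi(\cat K,Y)$ be the colimit of the $\Spf(\cat K,Z)$ over the closed Thomason subsets $Z$ of $\Spc(\cat K)$ contained in $Y$. Its underlying set is $Y$, and it equals $\Spf(\cat K,Y)$ when $Y$ is closed.

\begin{ThmAlpha}[Theorem~\ref{thm:ind}]\label{thm:C}
For every $2$-ring $\cat K$ and every Thomason subset $Y$, completion induces an isomorphism of Dirac ringed spaces
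\[
\Spfi(\cat L,\varphi^{-1}(Y))\xrightarrow{\ \sim\ }\Spfi(\cat K,Y).
\]
\end{ThmAlpha}

\separ

The proof in \cite[Section~5]{HN} starts from a theorem of Balmer and Sanders \cite[Theorem~4.6]{BS25}, which supplies the comparison of spaces and equivalences $\cat K_Y\simeq(\hC)^c\simeq\cat L_{\varphi^{-1}(Y)}$. It then constructs a functor $\Ind(\cat L)\to\hC$, shows that this induces an equivalence of completed categories, identifies the associated monad, and compares sections by a two-out-of-three argument. We use neither the Balmer--Sanders theorem nor any of these equivalences. Our inputs are the standard facts about supports, idempotents and Bousfield localization recalled in Section~\ref{sec:recall}.

The ingredients have precedents. Lemma~\ref{lem:tensor}, which we prove directly, is known from work of Naumann--Pol--Ramzi \cite{NPR}; see also \cite[Section~3]{BS25}. The formula for primes imitates the classical conductor argument for two commutative rings with a common ideal. Its closest tt-geometric relative is Matsukawa's identification of the spectrum of a finitely generated ideal with its support \cite[Proposition~4.8]{Mat}. Full faithfulness on torsion objects, as in Proposition~\ref{prop:maps}, is studied in \cite[Theorem~2.16]{BS24}, and Balmer--Kommerell--Van Rooy \cite{BKV} study general functors that are equivalences over a Thomason subset.

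The false step in \cite{HN} is the statement, quoted there from Balmer--Sanders, that $\varphi^{-1}(Y)\to Y$ is always a homeomorphism. The introductions of \cite{BKV} and of the November 2026 version of \cite{BS25} speak only of a bijection, which agrees with our results. We have not consulted Section~4 of that version, and we claim no priority for noticing the distinction.

\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:recall} contains the definitions. The whole proof of Theorem~\ref{thm:A} is in Section~\ref{sec:proof}. Section~\ref{sec:nonclosed} proves Theorems~\ref{thm:B} and~\ref{thm:C}.

\section{Formal spectra and completions of tt-categories}\label{sec:recall}

We follow the conventions of \cite{HN}. A \emph{$2$-ring} is an essentially small, idempotent-complete, stable symmetric monoidal $\infty$-category $\cat K$ whose tensor product is biexact and whose objects are all dualizable. It is the subcategory of compact objects of $\cat C\coloneqq\Ind(\cat K)$. We write $\Hom$ for mapping spectra and $k^\vee$ for the dual of $k\in\cat K$. The triangle identities make $k$ a retract of $k\otimes k^\vee\otimes k$.

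\begin{Rem}\label{rem:spc}
The space $\Spc(\cat K)$ of prime thick $\otimes$-ideals has a basis of closed sets $\supp(c)=\SET{\cat P}{c\notin\cat P}$, for $c\in\cat K$. Their complements $U(c)$ are the quasi-compact opens. Support takes $\oplus$ to union and $\otimes$ to intersection. An exact symmetric monoidal functor $F$ induces a continuous map $\Spc(F)\colon\cat Q\mapsto F^{-1}(\cat Q)$, under which $\supp(c)$ has preimage $\supp(Fc)$. See \cite[Sections~2--3]{Bal}.

A \emph{Thomason subset} $Y$ is a union of supports. The objects with support in $Y$ form a thick $\otimes$-ideal $\cat K_Y$, which is closed under duals by the retraction above.

Since $\Spc(\cat K)$ is spectral \cite{BKS}, its constructible topology is compact \cite[Theorem~1]{Hoc}. Supports are open in that topology, so any cover of a closed subset by supports has a finite subcover. In particular, the closed Thomason subsets are exactly the sets $\supp(k)$.
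\end{Rem}

\begin{Rem}\label{rem:idempotents}
Let $\cat C_Y$ be the localizing subcategory generated by $\cat K_Y$, and let $\cat C_Y^\perp$ be its right orthogonal. By \cite{BF}, there is a unique cofiber sequence
\[
e_Y\longrightarrow\unit\longrightarrow f_Y
\qquad\text{with }e_Y\in\cat C_Y\text{ and }f_Y\in\cat C_Y^\perp.
\]
Moreover, $\cat C_Y^\perp$ is the kernel of $e_Y\otimes-$, and $e_Y\otimes e_Z\simeq e_{Y\cap Z}$. For $Z\subseteq Y$ there are unique maps $e_Z\to e_Y$ over $\unit$ and $f_Z\to f_Y$ under $\unit$. If $F$ is a morphism of $2$-rings, then $\Ind(F)$ takes the cofiber sequence for $Y$ to the one for $\Spc(F)^{-1}(Y)$; see \cite[Theorem~6.3]{BF} and \cite[Proposition~5.11]{BS17}.
\end{Rem}

\begin{Def}[Heard--Nielsen]\label{def:spf}
The \emph{formal spectrum} $\Spf(\cat K,Y)$ is the subspace $Y\subseteq\Spc(\cat K)$, together with the sheaf of Dirac rings associated to the following presheaf on basic opens:
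\[
U(c)\cap Y\longmapsto\pi_*\Hom_{\cat C}(e_Y,f_{\supp(c)}).
\]
Multiplication is the tensor product of maps, using that both objects are idempotent.
\end{Def}

\begin{Rem}\label{rem:functorial}
The map $f_{Y\cap\supp(c)}\to f_{\supp(c)}$ is inverted by $e_Y\otimes-$, hence by $\Hom_{\cat C}(e_Y,-)$. The presheaf is therefore $V\mapsto\pi_*\Hom_{\cat C}(e_Y,f_{Y\smallsetminus V})$, which shows that it is well defined.

Let $F\colon\cat K\to\cat L$ be a morphism of $2$-rings, and put $\varphi=\Spc(F)$ and $\Lambda=\Ind(F)$. For a Thomason subset $Z\subseteq\Spc(\cat K)$, applying $\Lambda$ gives ring homomorphisms
\begin{equation}\label{eq:sections}
\pi_*\Hom_{\cat C}(e_Z,f_{\supp(c)})\longrightarrow
\pi_*\Hom_{\Ind(\cat L)}(\Lambda e_Z,\Lambda f_{\supp(c)}).
\end{equation}
By Remark~\ref{rem:idempotents}, the target is the value of the presheaf of $(\cat L,\varphi^{-1}(Z))$ on the open $U(Fc)\cap\varphi^{-1}(Z)=\varphi^{-1}(U(c)\cap Z)$. These maps commute with restriction, and define the morphism
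\[
\varphi_Z\colon\Spf(\cat L,\varphi^{-1}(Z))\longrightarrow\Spf(\cat K,Z)
\]
considered in \cite{HN}.
\end{Rem}

\begin{Rem}\label{rem:completion}
The category of \emph{$Y$-complete} objects is $\hC\coloneqq(\cat C_Y^\perp)^\perp$. Its inclusion into $\cat C$ has the left adjoint $L=\mathsf{hom}(e_Y,-)$, and the fiber of $X\to LX$ lies in $\cat C_Y^\perp$ \cite[Theorem~3.3.5]{HPS}. The product $a\hotimes b\coloneqq L(a\otimes b)$, with unit $L\unit$, makes $\hC$ and $L$ symmetric monoidal \cite[Proposition~2.2.1.9]{HA}. The dualizable objects of $\hC$ form a $2$-ring \cite[Lemma~2.5]{NP}.
\end{Rem}

\section{The completion theorem}\label{sec:proof}

\begin{Not}\label{not:setup}
Fix a $2$-ring $\cat K$ and an arbitrary Thomason subset $Y\subseteq\Spc(\cat K)$. From now on, $\cat L$ is the $2$-ring of dualizable objects of $\hC$, and
\[
F\coloneqq L|_{\cat K}\colon\cat K\to\cat L,\qquad
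\varphi\coloneqq\Spc(F),\qquad
\Lambda\coloneqq\Ind(F).
\]
We view $\cat L\subseteq\hC$ as full subcategories of $\cat C$. The symbol $\otimes$ always denotes the tensor product of $\cat C$.
\end{Not}

\begin{Lem}\label{lem:tensor}
Let $k\in\cat K_Y$.
\begin{enumerate}
\item For every $X\in\cat C$, the object $k\otimes X$ is complete, and $k\otimes X\simeq k\otimes LX$.
\item For every $d\in\cat L$, we have $k\otimes d\in\cat K$ and $\supp(k\otimes d)\subseteq\supp(k)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $N\in\cat C_Y^\perp$. For all $x\in\cat K$ we have $\Hom(x,k\otimes N)\simeq\Hom(x\otimes k^\vee,N)=0$, so $k\otimes N=0$. Likewise $k^\vee\otimes N=0$. Hence $\Hom(N,k\otimes X)\simeq\Hom(k^\vee\otimes N,X)=0$, and $k\otimes-$ kills the fiber of $X\to LX$. This proves (a).

For (b), let $d^*$ be the dual of $d$ in $\hC$. Both $k^\vee\otimes X$ and $d^*\otimes k^\vee\otimes X$ are complete by (a). Thus, naturally in $X\in\cat C$,
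\begin{align*}
\Hom_{\cat C}(k\otimes d,X)
&\simeq\Hom_{\hC}(d,k^\vee\otimes X)\\
&\simeq\Hom_{\hC}\bigl(L\unit,d^*\hotimes(k^\vee\otimes X)\bigr)
\simeq\Hom_{\cat C}(\unit,d^*\otimes k^\vee\otimes X).
\end{align*}
The last term preserves filtered colimits in $X$. So $k\otimes d$ is compact, that is, it lies in $\cat K$. It is a retract of $k\otimes k^\vee\otimes(k\otimes d)$, which gives the inclusion of supports.
\end{proof}

We can now write down the points above $Y$.

\begin{Prop}\label{prop:primes}
Let $k\in\cat K_Y$ and $\cat P\in\supp(k)$. Then
\[
\widehat{\cat P}\coloneqq\SET{d\in\cat L}{k\otimes d\in\cat P}
\]
is the unique prime of $\cat L$ above $\cat P$. Consequently, for every $d\in\cat L$,
\begin{equation}\label{eq:support}
\varphi(\supp(d))\cap\supp(k)=\supp(k\otimes d).
\end{equation}
\end{Prop}

\begin{proof}
By Lemma~\ref{lem:tensor}(b), $k\otimes-$ is an exact functor $\cat L\to\cat K$, so $\widehat{\cat P}$ is thick. By Lemma~\ref{lem:tensor}(a), for $d,d'\in\cat L$ and $x\in\cat K$ we have
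\[
k\otimes\bigl(k\otimes(d\hotimes d')\bigr)\simeq(k\otimes d)\otimes(k\otimes d')
\qquad\text{and}\qquad
k\otimes Fx\simeq k\otimes x.
\]
Recall that $\cat P$ is prime and $k\notin\cat P$. The first equivalence then shows that $d\hotimes d'\in\widehat{\cat P}$ if and only if $d\in\widehat{\cat P}$ or $d'\in\widehat{\cat P}$. The second shows that $F^{-1}(\widehat{\cat P})=\cat P$; in particular, $\widehat{\cat P}$ is proper. So $\widehat{\cat P}$ is a prime $\otimes$-ideal above $\cat P$.

If $\cat Q$ is any prime above $\cat P$, then $Fk\notin\cat Q$. Since $Fk\hotimes d\simeq F(k\otimes d)$, we get
\[
d\in\cat Q\iff F(k\otimes d)\in\cat Q\iff k\otimes d\in\cat P,
\]
so $\cat Q=\widehat{\cat P}$. Finally, both sides of \eqref{eq:support} lie in $\supp(k)$, and a point $\cat P\in\supp(k)$ belongs to either side exactly when $d\notin\widehat{\cat P}$.
\end{proof}

The comparison of sections is independent of the two results above.

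\begin{Prop}\label{prop:maps}
For $T\in\cat C_Y$ and $X\in\cat C$, the map
\[
\Hom_{\cat C}(T,X)\longrightarrow\Hom_{\Ind(\cat L)}(\Lambda T,\Lambda X)
\]
is an equivalence.
\end{Prop}

\begin{proof}
If $T\in\cat K_Y$ and $X\in\cat K$, this is the map
\[
\Hom_{\cat C}(T,X)\longrightarrow\Hom_{\cat C}(LT,LX)\simeq\Hom_{\cat C}(T,LX)
\]
induced by $X\to LX$. It is an equivalence because the fiber of $X\to LX$ lies in $\cat C_Y^\perp$. As $T$ and $\Lambda T$ are compact and $\Lambda$ preserves colimits, the claim extends to all $X\in\cat C$. For fixed $X$, the objects $T$ for which it holds form a localizing subcategory, which therefore contains $\cat C_Y$.
\end{proof}

Theorem~\ref{thm:A} is the case $Z=Y$ of the following result.

\begin{Thm}\label{thm:completion}
In the setting of Notation~\ref{not:setup}, let $Z\subseteq Y$ be a Thomason subset of $\Spc(\cat K)$, and consider $\varphi_Z\colon\Spf(\cat L,\varphi^{-1}(Z))\to\Spf(\cat K,Z)$.
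\begin{enumerate}
\item The underlying map is a continuous bijection, and the maps \eqref{eq:sections} are isomorphisms for all $c\in\cat K$.
\item The morphism $\varphi_Z$ is an isomorphism of Dirac ringed spaces if and only if $\bigcup_{k\in\cat K_Z}\supp(k\otimes d)$ is closed in $Z$ for every $d\in\cat L$.
\item If $Z$ is closed in $\Spc(\cat K)$, then $\varphi_Z$ is an isomorphism.
\end{enumerate}
\end{Thm}

\begin{proof}
We have $Z=\bigcup_{k\in\cat K_Z}\supp(k)$ and $e_Z\in\cat C_Y$. So (a) follows from Propositions~\ref{prop:primes} and~\ref{prop:maps}.

By \eqref{eq:support}, the basic closed set $\supp(d)\cap\varphi^{-1}(Z)$ has image
\[
\varphi(\supp(d))\cap Z=\bigcup_{k\in\cat K_Z}\supp(k\otimes d).
\]
A bijection preserves intersections, so the condition in (b) says exactly that $\varphi_Z$ is a homeomorphism. It is therefore necessary. If it holds, the preimages of the opens $U(c)\cap Z$ form a basis of $\varphi^{-1}(Z)$. The maps on stalks are then filtered colimits of the isomorphisms \eqref{eq:sections}. This proves (b).

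If $Z$ is closed, then $Z=\supp(k)$ for a single $k$, and the image above is the closed set $\supp(k\otimes d)$ by \eqref{eq:support}. This proves (c).
\end{proof}

\section{Non-closed Thomason subsets}\label{sec:nonclosed}

We first show that the condition in Theorem~\ref{thm:completion}(b) can fail. We identify $\Spc(\Der(\bbZ)^c)$ with $\Spec(\bbZ)$, so that support becomes homological support \cite[Corollary~5.6]{Bal}, and we identify closed points with prime numbers.

\begin{Thm}\label{thm:counterexample}
Let $\cat K=\Der(\bbZ)^c$, and let $Y=\bigcup_p\supp(\bbZ/p)$ be the Thomason subset of all closed points. Then $\varphi^{-1}(Y)$ is discrete and $Y$ is not. Hence $\Spf(\cat L,\varphi^{-1}(Y))$ and $\Spf(\cat K,Y)$ are not homeomorphic.
\end{Thm}

\begin{proof}
The objects $\bbZ/p$ generate $\cat K_Y$ as a thick subcategory. So $\cat C_Y^\perp\subseteq\Der(\bbZ)$ consists of the complexes on which every prime acts invertibly. Each $\bbZ/p^r$ is complete by Lemma~\ref{lem:tensor}(a), and complete objects are closed under limits. Thus
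\[
d_S\coloneqq\prod_{p\in S}\bbZ_p
\]
is complete for every subset $S\subseteq Y$. The map $\bbZ\to d_Y$ is an equivalence modulo every prime, so $d_Y\simeq L\unit$. Each $d_S$ is then a retract of the unit of $\hC$, and so lies in $\cat L$.

Now $\bbZ/p\otimes d_S$ is $\bbZ/p$ if $p\in S$, and zero otherwise. By \eqref{eq:support}, we get $\varphi(\supp(d_S))\cap Y=S$. Since $\varphi$ is bijective above $Y$, every subset of $\varphi^{-1}(Y)$ is closed in $\varphi^{-1}(Y)$. On the other hand, $Y$ is infinite and its proper closed subsets are finite.
\end{proof}

\begin{Rem}
Heard and Nielsen ask whether formal spectra are always locally Dirac ringed \cite[Section~5]{HN}. This example shows that they need not be. The argument above gives $L(\bbZ[1/n])\simeq\prod_{q\nmid n}\bbZ_q$, so the stalk of $\Spf(\cat K,Y)$ at $p$ is
\[
\colim_{n\colon p\nmid n}\ \prod_{q\nmid n}\bbZ_q.
\]
The idempotent of the factor $\bbZ_p$ differs from $0$ and $1$ at every stage, and hence in the colimit. So the stalk is not local.
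\end{Rem}

We end with a version of the completion theorem that needs no hypothesis on $Y$.

\begin{Def}
For a $2$-ring $\cat K$ and a Thomason subset $Y$, set
\[
\Spfi(\cat K,Y)\coloneqq\colim_{Z}\ \Spf(\cat K,Z),
\]
where $Z$ runs through the directed set of closed Thomason subsets of $\Spc(\cat K)$ contained in $Y$. The transition morphism for $Z\subseteq Z'$ is the inclusion on spaces, and precomposition with $e_Z\to e_{Z'}$ on presheaves. The colimit is taken in Dirac ringed spaces. Concretely, it is the set $Y$ with the colimit topology, equipped with the limit of the pushforwards of the structure sheaves.
\end{Def}

\begin{Thm}\label{thm:ind}
In the setting of Notation~\ref{not:setup}, the morphisms $\varphi_Z$ induce an isomorphism of Dirac ringed spaces
\[
\Spfi(\cat L,\varphi^{-1}(Y))\xrightarrow{\ \sim\ }\Spfi(\cat K,Y).
\]
\end{Thm}

\begin{proof}
For each closed Thomason subset $Z\subseteq Y$, the morphism $\varphi_Z$ is an isomorphism by Theorem~\ref{thm:completion}(c). These isomorphisms commute with the transition morphisms, because $\Lambda$ takes $e_Z\to e_{Z'}$ to the unique map $e_{\varphi^{-1}(Z)}\to e_{\varphi^{-1}(Z')}$ over the unit.

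It remains to see that the sets $\varphi^{-1}(Z)$ are cofinal among the closed Thomason subsets $W$ of $\Spc(\cat L)$ contained in $\varphi^{-1}(Y)$. Such a $W$ is covered by the sets $\supp(Fk)$ with $k\in\cat K_Y$. By Remark~\ref{rem:spc}, finitely many $k_1,\dots,k_n$ suffice, and then $W\subseteq\varphi^{-1}(\supp(k_1\oplus\dots\oplus k_n))$.
\end{proof}

\begin{thebibliography}{BKVR26}

\bibitem[Bal05]{Bal}
P.~Balmer, \emph{The spectrum of prime ideals in tensor triangulated categories}, J. Reine Angew. Math. \textbf{588} (2005), 149--168.

\bibitem[BF11]{BF}
P.~Balmer and G.~Favi, \emph{Generalized tensor idempotents and the telescope conjecture}, Proc. Lond. Math. Soc. (3) \textbf{102} (2011), 1161--1185.

\bibitem[BKVR26]{BKV}
P.~Balmer, R.~Kommerell, and E.~Van Rooy, \emph{Closed layers in tensor-triangular geometry}, arXiv:2611.13284 (2026).

\bibitem[BS17]{BS17}
P.~Balmer and B.~Sanders, \emph{The spectrum of the equivariant stable homotopy category of a finite group}, Invent. Math. \textbf{208} (2017), 283--326.

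\bibitem[BS24]{BS24}
P.~Balmer and B.~Sanders, \emph{Perfect complexes and completion}, arXiv:2411.14761 (2024).

\bibitem[BS25]{BS25}
P.~Balmer and B.~Sanders, \emph{The Tate Intermediate Value Theorem}, Adv. Math. \textbf{483} (2025), 110675. Version dated 30 November 2026 at arXiv:2503.11719.

\bibitem[BKS07]{BKS}
A.~B.~Buan, H.~Krause, and {\O}.~Solberg, \emph{Support varieties: an ideal approach}, Homology Homotopy Appl. \textbf{9} (2007), 45--74.

\bibitem[HN26]{HN}
D.~Heard and M.~Nielsen, \emph{The formal spectrum of a tensor-triangulated category}, arXiv:2602.20835 (2026).

\bibitem[Hoc69]{Hoc}
M.~Hochster, \emph{Prime ideal structure in commutative rings}, Trans. Amer. Math. Soc. \textbf{142} (1969), 43--60.

\bibitem[HPS97]{HPS}
M.~Hovey, J.~H.~Palmieri, and N.~P.~Strickland, \emph{Axiomatic stable homotopy theory}, Mem. Amer. Math. Soc. \textbf{128} (1997), no.~610.

\bibitem[Lur17]{HA}
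J.~Lurie, \emph{Higher Algebra}, 2017, available from the author's website.

\bibitem[Mat26]{Mat}
H.~Matsukawa, \emph{Reconstruction of formal schemes from categories of nuclear modules}, arXiv:2607.10184 (2026).

\bibitem[NP24]{NP}
N.~Naumann and L.~Pol, \emph{Separable commutative algebras and Galois theory in stable homotopy theories}, Adv. Math. \textbf{449} (2024), 109736.

\bibitem[NPR24]{NPR}
N.~Naumann, L.~Pol, and M.~Ramzi, \emph{A symmetric monoidal fracture square}, arXiv:2411.05467 (2024).

\end{thebibliography}
\end{document}
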